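\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SSP}{\mathscr{SSP}}
\newcommand{\EO}{\mathscr{EO}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Generic failure of weak separation]{A short proof of the generic failure of weak separation for self-conformal IFS on the line}
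\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Kolossv\'ary, Rams and Simon proved that a topologically generic self-conformal iterated function system on the line either is strongly separated, or fails the weak separation property and has no exact overlaps. We give a short, self-contained proof. Counting words instead of maps removes the need for bounded distortion, Diophantine approximation and the identity limit criterion. Choosing codings greedily reduces the perturbation argument to one estimate with no cases. The same word count gives a short proof of their theorem on transversal families.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Informal statement}\label{sec:informal}

Let $X\subset\R$ be a non-degenerate compact interval. A self-conformal iterated function system (IFS) on $X$ is a tuple $\cS=(S_1,\dots,S_m)$ of $\mathcal C^{1+\alpha}$ maps $S_i\colon X\to X$ with $0<|S_i'|<1$. Its attractor is the non-empty compact set $\Lambda$ determined by $\Lambda=\bigcup_i S_i(\Lambda)$.

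Write $\Sigma^*$ for the set of non-empty finite words over $\{1,\dots,m\}$. For $w=w_1\dots w_n$ put $S_w:=S_{w_1}\circ\dots\circ S_{w_n}$ and $w^-:=w_1\dots w_{n-1}$; the empty word acts as the identity. The cylinders $S_w(\Lambda)$ that are seen near a point $x$ at scale $r$ are indexed by
\[
W_{\cS}(x,r):=\big\{w\in\Sigma^*:\ \diam S_w(\Lambda)\le r<\diam S_{w^-}(\Lambda),\ \ S_w(\Lambda)\cap B(x,r)\ne\emptyset\big\}.
\]
We use three notions of separation and overlap. The system $\cS$
\begin{enumerate}[(i)]
\item has an \emph{exact overlap} if $S_u|_\Lambda=S_v|_\Lambda$ for two different words $u,v\in\Sigma^*$;
\item has the \emph{Strong Separation Property} (SSP) if $S_1(\Lambda),\dots,S_m(\Lambda)$ are pairwise disjoint;
\item has the \emph{Weak Separation Property} (WSP) if the cardinality of
\[
\Phi_{\cS}(x,r):=\{S_w|_\Lambda:\ w\in W_{\cS}(x,r)\}
\]
is bounded over $x\in\Lambda$ and $r>0$.
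\end{enumerate}
The WSP goes back to \cite{LN,Zerner}, and this form of it is taken from \cite{AKT}. It allows cylinders to overlap in a controlled way. B\'ar\'any, Kolossv\'ary, Rams and Simon \cite{BKRS} showed that such controlled overlapping is exceptional.

\medskip
\noindent\textbf{Informal statement.} For a generic self-conformal IFS on the line,
\[
\text{failure of the SSP}\quad\Longrightarrow\quad\text{failure of the WSP, and no exact overlaps.}
\]

Our purpose is to prove this directly from the definitions. Section~\ref{sec:results} gives the precise statements. The whole proof of the main theorem is contained in Sections~\ref{sec:prelim} and~\ref{sec:generic}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation and main results}\label{sec:results}

On the line, the WSP governs both the Assouad dimension $\dim_{\rm A}\Lambda$ and the Hausdorff measure of the attractor. For self-similar sets this was found by Fraser, Henderson, Olson and Robinson \cite{FHOR} and by Farkas and Fraser \cite{FF}. The conformal version is due to Angelevska, K\"aenm\"aki and Troscheit. We need it only for Corollary~\ref{cor:main}.

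\begin{theorem}[{\cite[Theorem 4.1 and Corollary 4.2]{AKT}}]\label{thm:AKT}
Let $\Lambda\subset\R$ be the attractor of a self-conformal IFS. Suppose that $\Lambda$ has at least two points and $s:=\dim_{\rm H}\Lambda<1$. If the WSP fails, then $\mathcal H^s(\Lambda)=0$ and $\dim_{\rm A}\Lambda=1$.
\end{theorem}

\subsection{Generic self-conformal IFSs}
Throughout, $X$, $m\ge2$, $0<\alpha\le1$ and $0<\beta<\rho<1$ are arbitrary but fixed, and $\|\cdot\|_\infty$ is the supremum norm.

\begin{definition}
The space $\Theta=\Theta^m_{\beta,\rho}(X)$ consists of the self-conformal IFSs $(S_1,\dots,S_m)$ on $X$ with $\beta\le|S_i'|\le\rho$ for all $i$. It carries the complete metric $\max_i\|S_i-T_i\|_{1+\alpha}$, where
\[
\|h\|_{1+\alpha}:=\|h\|_\infty+\|h'\|_\infty+\sup_{x\ne y}\frac{|h'(x)-h'(y)|}{|x-y|^\alpha}.
\]
\end{definition}

This is the space of \cite{BKRS}. The extension to an open interval required there always exists: continue each $S_i$ affinely beyond the endpoints of $X$. The main theorem is the following.

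\begin{theorem}[{\cite[Theorem 2.6]{BKRS}}]\label{thm:main}
For all $\cS\in\Theta$ outside a set of first category,
\begin{equation}\label{eq:dichotomy}
\text{the SSP holds,}\quad\text{or}\quad\text{the WSP fails and there are no exact overlaps.}
\end{equation}
\end{theorem}

A system whose attractor is a single point has an exact overlap. Hence Theorem~\ref{thm:AKT} applies, and we recover \cite[Corollary 2.7]{BKRS}.

\begin{cor}\label{cor:main}
Outside a set of first category, every $\cS\in\Theta$ with $\dim_{\rm H}\Lambda<1$ either has the SSP, or satisfies $\mathcal H^{\dim_{\rm H}\Lambda}(\Lambda)=0$ and $\dim_{\rm A}\Lambda=1$.
\end{cor}

\subsection{Transversal families}
Let $\Sigma:=\{1,\dots,m\}^{\N}$. For $\ii,\jj\in\Sigma$ and any $x\in X$, put
\[
\Pi_{\cS}(\ii):=\lim_{n\to\infty}S_{i_1\dots i_n}(x),\qquad f_{\ii,\jj}(\cS):=\Pi_{\cS}(\ii)-\Pi_{\cS}(\jj).
\]
For a system $\cS^\lambda$ depending on a parameter, we abbreviate these to $\Pi_\lambda(\ii)$ and $f_{\ii,\jj}(\lambda)$.

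\begin{definition}
Let $B\subset\R^d$ be a non-degenerate compact ball. A family $\{\cS^\lambda\}_{\lambda\in B}$ in $\Theta$ is \emph{transversal} if each map $\lambda\mapsto\Pi_\lambda(\ii)$ is $\mathcal C^1$ and, for some $\zeta>0$,
\begin{equation}\label{eq:trans}
i_1\ne j_1\ \text{ and }\ |f_{\ii,\jj}(\lambda)|<\zeta\quad\Longrightarrow\quad\|\nabla f_{\ii,\jj}(\lambda)\|>\zeta.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.12]{BKRS}}]\label{thm:trans}
In a transversal family, the parameters for which \eqref{eq:dichotomy} fails form a set of first category in $B$, and those with an exact overlap form a Lebesgue null set. If all the maps $S_i^\lambda$ are similarities, then \eqref{eq:dichotomy} holds for Lebesgue almost every $\lambda$.
\end{theorem}

\subsection{Relation to earlier work}
The proof of Theorem~\ref{thm:main} in \cite{BKRS} separates two codings of a point by a bump perturbation, treating four cases (Fact 4.4 there). The intermediate value theorem then gives two compositions with a common fixed point (Fact 4.5). A second perturbation makes the logarithms of their multipliers rationally independent (Fact 4.6). Dirichlet approximation and bounded distortion then show that the WSP fails (Fact 4.7). Finally, density is upgraded to genericity through the equivalence of the WSP with the identity limit criterion \cite[Theorem 3.2]{AKT}.

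We keep from \cite{BKRS} the bump perturbation, with its geometric tail estimate, and the use of the intermediate value theorem. Two changes remove the other steps. First, we count the words in $W_{\cS}(x,r)$ rather than the maps in $\Phi_{\cS}(x,r)$. The supremum of this count is lower semicontinuous in $\cS$, and it is infinite at a common fixed point whatever the multipliers are. Second, we choose the codings so that the perturbed value of the perturbed map is used only once. This removes the cases, and the same estimate deals with exact overlaps. H\"older continuity is never used, so the proof also works for $\mathcal C^1$ systems with the $\mathcal C^1$ metric.

The individual tools have a history. Bounded word counts are a standard form of the open set condition, see \cite{Schief,KV} and \cite[Section 4]{AKT}, and it is well known that they bound the number of codings of a point. Simon and Xiao \cite{SX} recently proved that, in transversal self-similar families, a point with infinitely many codings exists for a dense, but possibly meagre, set of the overlapping parameters. Lemma~\ref{lem:cross} is closely related to their result. Greedy codings come from $\beta$-expansions \cite{Renyi} and are known for IFSs as fractal tops \cite{Barnsley}. Breaking a shortest relation by a local perturbation is a familiar way to prove generic freeness, see \cite{Ghys}. In Section~\ref{sec:trans} we combine the density point method of Peres, Simon and Solomyak \cite{PSS} with Schief's idea \cite{Schief} of rescaling a maximal cluster of cylinders.

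%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic notation}
We write $\sigma$ for the shift on $\Sigma$, $\ii|n:=i_1\dots i_n$ and $w^\infty:=www\dots$. The map $\Pi_{\cS}\colon\Sigma\to\Lambda$ is continuous and onto, and $\Pi_{\cS}(w\kk)=S_w(\Pi_{\cS}(\kk))$. The elements of $\Pi_{\cS}^{-1}(x)$ are the \emph{codings} of $x$.

Let $\cS,\cT\in\Theta$ and $\Delta:=\Pi_{\cT}-\Pi_{\cS}$. Since $T_{k_1}$ is $\rho$-Lipschitz,
\begin{equation}\label{eq:step}
\big|\Delta(\kk)-(T_{k_1}-S_{k_1})(\Pi_{\cS}(\sigma\kk))\big|\le\rho\,|\Delta(\sigma\kk)|\qquad\text{for all }\kk\in\Sigma.
\end{equation}
Taking suprema gives
\begin{equation}\label{eq:cont}
\|\Pi_{\cT}-\Pi_{\cS}\|_\infty\le\frac{\max_i\|T_i-S_i\|_\infty}{1-\rho}.
\end{equation}
When $\cS$ is replaced by $\cT$, each cylinder $S_w(\Lambda)=\Pi_{\cS}(w\Sigma)$ moves by at most $\|\Pi_{\cT}-\Pi_{\cS}\|_\infty$ in the Hausdorff metric. In particular, the set $\SSP$ of systems with the SSP is open.

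Let $\EO$ be the set of systems with an exact overlap, and let $\Omega\subset\Sigma$ be the countable set of sequences ending in $1^\infty$. If $u\ne v$ and $S_u|_\Lambda=S_v|_\Lambda$, then $u21^\infty$ and $v21^\infty$ are different codings of one point. Thus
\begin{equation}\label{eq:EO}
\cS\in\EO\quad\Longrightarrow\quad\Pi_{\cS}\text{ is not injective on }\Omega.
\end{equation}

\subsection{Counting words}
Define
\[
M(\cS):=\sup\{\#W_{\cS}(x,r):\ x\in\Lambda,\ r>0\}.
\]
In the absence of exact overlaps $\#W_{\cS}(x,r)=\#\Phi_{\cS}(x,r)$, so
\begin{equation}\label{eq:M}
\cS\notin\EO\ \text{ and }\ M(\cS)=\infty\quad\Longrightarrow\quad\text{the WSP fails.}
\end{equation}

\begin{lemma}\label{lem:open}
Let $N\ge1$ be an integer and $M(\cS)\ge N$. Then there are $\kk\in\Sigma$ and $r>0$ such that $\#W_{\cT}(\Pi_{\cT}(\kk),r)\ge N$ whenever $\|\Pi_{\cT}-\Pi_{\cS}\|_\infty$ is small enough. In particular, $\{M\ge N\}$ is open in $\Theta$.
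\end{lemma}

\begin{proof}
Take $N$ different words $w$ in some $W_{\cS}(\Pi_{\cS}(\kk),r)$. After a slight increase of $r$, each of them satisfies
\[
\diam S_w(\Lambda)<r<\diam S_{w^-}(\Lambda),\qquad\dist(\Pi_{\cS}(\kk),S_w(\Lambda))<r.
\]
These finitely many strict inequalities survive a small uniform change of $\Pi_{\cS}$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\cS^t\in\Theta$, $|t|\le\varepsilon$, be systems whose attractors are not singletons, and suppose that $\Pi_t(\kk)$ is continuous in $t$ for each $\kk$. If $i_1\ne j_1$ and $f_{\ii,\jj}(-\varepsilon)<0<f_{\ii,\jj}(\varepsilon)$, then for some $t$ we have $\cS^t\notin\SSP$ and $M(\cS^t)=\infty$.
\end{lemma}

\begin{proof}
Let $u=\ii|n$ and $v=\jj|n$. For $n$ large, $f_{u^\infty,v^\infty}$ also has opposite signs at $\pm\varepsilon$, so it vanishes at some $t$. For $\cS=\cS^t$, the maps $S_u$ and $S_v$ then fix the same point $x\in\Lambda$. Hence the SSP fails, and every infinite concatenation of the blocks $u,v$ is a coding of $x$.

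Given $q\ge1$, take $0<r<\min\{\diam S_w(\Lambda):|w|=qn\}$. For each coding of $x$, its shortest prefix $w$ with $\diam S_w(\Lambda)\le r$ belongs to $W_{\cS}(x,r)$ and is longer than $qn$. There are $2^q$ choices for the first $q$ blocks, so $\#W_{\cS}(x,r)\ge2^q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic systems, proof of Theorem~\ref{thm:main}}\label{sec:generic}

Let $\Theta^\circ$ consist of the systems for which $\beta<|S_i'|<\rho$ and $S_i(X)\subset\operatorname{int}X$ for all $i$, and for which $S_1$ and $S_2$ have different fixed points. This set is open in $\mathcal C^{1+\alpha}(X,\R)^m$, and its members have attractors with more than one point. It is also dense in $\Theta$. Indeed, let $c$ be the midpoint of $X$ and $A_i(x):=c\pm\frac{\beta+\rho}{2}(x-c)$, with the sign of $S_i'$. The maps $(1-t)S_i+tA_i$, $0<t\le1$, satisfy the first two conditions, and a small translation of the first map secures the third.

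We need only one perturbation. It is constructed in Subsection~\ref{sec:fact}.

\begin{fact}\label{fact:bump}
Let $\cS\in\Theta^\circ$, and let $\Gamma\subset\Sigma$ be a set on which $\Pi_{\cS}$ is injective and which satisfies $\sigma\Gamma\subset\Gamma$. Suppose that
\[
\ii\ne\jj,\qquad\Pi_{\cS}(\ii)=\Pi_{\cS}(\jj),\qquad\sigma\ii\in\Gamma,\qquad\jj\in\Gamma.
\]
Then $i_1\ne j_1$, and there is a continuous path $\cS^t\in\Theta^\circ$, defined for $t$ near $0$, such that $\cS^0=\cS$ and $f_{\ii,\jj}(\cS^t)$ has the sign of $t$.
\end{fact}

We apply it with two choices of $\Gamma$.

\begin{lemma}\label{lem:bounded}
For every $N$, the set $\mathscr B_N:=\{\cS\in\Theta\setminus\SSP:\ M(\cS)\le N\}$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
It is closed by Lemma~\ref{lem:open} and the openness of $\SSP$. As $\Theta^\circ$ is dense, it suffices to approximate each $\cS\in\Theta^\circ\setminus\SSP$ by systems with $M=\infty$.

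The codings of a point of $\Lambda$ form a compact set, so one of them is lexicographically largest. Let $\Gamma$ be the set of these \emph{greedy} codings. Then $\Pi_{\cS}$ is injective on $\Gamma$. Also $\sigma\Gamma\subset\Gamma$: if $\kk'>\sigma\kk$ codes the same point as $\sigma\kk$, then $k_1\kk'>\kk$ codes the same point as $\kk$.

Take a point $x$ lying in two first level cylinders, and let $\jj$ be its greedy coding. Write $x=S_i(y)$ with $i\ne j_1$ and $y\in\Lambda$, and let $\ii$ be the symbol $i$ followed by the greedy coding of $y$. Fact~\ref{fact:bump} applies. By Lemma~\ref{lem:cross}, the resulting path contains systems with $M=\infty$ arbitrarily close to $\cS$.
\end{proof}

\begin{lemma}\label{lem:EO}
The set $\EO$ is of first category.
\end{lemma}

\begin{proof}
Enumerate $\Omega$, starting with $1^\infty$, so that the position of the last symbol other than $1$ never decreases. Then $\sigma\kk$ comes before $\kk$ unless $\kk=1^\infty$. Let $\cS\in\EO\cap\Theta^\circ$. By \eqref{eq:EO}, there is a first sequence $\ii$ in the list that has the same projection as an earlier one, $\jj$. Fact~\ref{fact:bump} applies with $\Gamma$ the set of sequences preceding $\ii$. It shows that $\cS$ lies on the boundary of the closed set $Z_{\ii,\jj}:=\{\cT\in\Theta:f_{\ii,\jj}(\cT)=0\}$. Therefore
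\[
\EO\subset(\Theta\setminus\Theta^\circ)\cup\bigcup_{\ii,\jj\in\Omega}\partial Z_{\ii,\jj}.
\]
The boundary of a closed set has no interior, so this is a countable union of closed nowhere dense sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, $\EO\cup\bigcup_N\mathscr B_N$ is of first category. A system outside this set has no exact overlaps, and it either has the SSP or satisfies $M=\infty$. In the latter case the WSP fails, by \eqref{eq:M}.
\end{proof}

\subsection{Proof of Fact~\ref{fact:bump}}\label{sec:fact}
Put $y:=\Pi_{\cS}(\sigma\ii)$. The hypotheses on $\Gamma$ give
\begin{equation}\label{eq:once}
\kk\in\Gamma\ \text{ and }\ k_1=i_1\quad\Longrightarrow\quad\Pi_{\cS}(\sigma\kk)\ne y.
\end{equation}
Otherwise injectivity on $\Gamma$ would give $\sigma\kk=\sigma\ii$, hence $\ii=\kk\in\Gamma$, and then $\ii=\jj$. As $S_{i_1}$ is injective, the case $\kk=\jj$ of \eqref{eq:once} shows that $j_1\ne i_1$.

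Fix $n$ with $2\rho^n<1-\rho$ and consider the finite set
\[
F:=\{\sigma^\ell\ii:1\le\ell<n\}\cup\{\sigma^\ell\jj:0\le\ell<n\}\subset\Gamma.
\]
By \eqref{eq:once}, there is a smooth $\varphi\colon\R\to[0,1]$ with $\varphi(y)=1$ that vanishes at $\Pi_{\cS}(\sigma\kk)$ for all $\kk\in F$ with $k_1=i_1$. Obtain $\cS^t$ from $\cS$ by replacing $S_{i_1}$ with $S_{i_1}+t\varphi$. For small $t$ this system lies in $\Theta^\circ$. With $\Delta:=\Pi_{\cS^t}-\Pi_{\cS}$, inequality \eqref{eq:step} reads
\[
|\Delta(\ii)-t|\le\rho|\Delta(\sigma\ii)|,\qquad|\Delta(\kk)|\le\rho|\Delta(\sigma\kk)|\quad\text{for }\kk\in F.
\]
Iterating and then using \eqref{eq:cont}, we get for $t\ne0$
\[
|f_{\ii,\jj}(\cS^t)-t|\le|\Delta(\ii)-t|+|\Delta(\jj)|\le2\rho^n\|\Delta\|_\infty\le\frac{2\rho^n}{1-\rho}|t|<|t|.
\]
So $f_{\ii,\jj}(\cS^t)$ has the sign of $t$. This proves the fact and completes the proof of Theorem~\ref{thm:main}.\qed

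\subsection{A supplement: genericity among overlapping systems}
Besides the main theorem, \cite[Theorem 4.1]{BKRS} states that the systems failing the WSP form a dense $G_\delta$ subset of $\Theta\setminus\SSP$. A few more lines give this within $\Theta^\circ$, together with the relative statement for exact overlaps. We make no claim about relative density at points of the nowhere dense set $\Theta\setminus\Theta^\circ$; Theorem~\ref{thm:main} does not depend on it.

\begin{prop}
In the space $\mathscr N:=\Theta^\circ\setminus\SSP$, the set $\EO\cap\mathscr N$ is of first category, and the systems failing the WSP form a dense $G_\delta$ set.
\end{prop}

\begin{proof}
Let $\cS\in\EO\cap\mathscr N$, take $\ii,\jj$ and the path $\cS^t$ from the proof of Lemma~\ref{lem:EO}, and fix a small $\varepsilon>0$. No cylinder is a singleton, so there are sequences $\ii'$ arbitrarily close to $\ii$ with $i_1'=i_1$ and $\Pi_{\cS}(\ii')\ne\Pi_{\cS}(\ii)$. If $\ii'$ is close enough, $f_{\ii',\jj}(\cS^t)$ has opposite signs at $t=\pm\varepsilon$, so it vanishes at some $t$ with $0<|t|<\varepsilon$. Then $\cS^t\in\mathscr N\setminus Z_{\ii,\jj}$. Thus $\cS$ lies on the boundary of $Z_{\ii,\jj}\cap\mathscr N$ relative to $\mathscr N$, and the first claim follows as before.

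The approximating systems in the proof of Lemma~\ref{lem:bounded} lie in $\mathscr N$, so each $\mathscr B_N\cap\mathscr N$ is nowhere dense in $\mathscr N$. Since $\mathscr N$ is open in the complete space $\Theta\setminus\SSP$, Baire's theorem and \eqref{eq:M} give density. Finally, $S_u|_\Lambda\ne S_v|_\Lambda$ means that $f_{u\kk,v\kk}(\cS)\ne0$ for some $\kk$, which is an open condition. Hence Lemma~\ref{lem:open} also holds with $\Phi$ in place of $W$, and this gives the $G_\delta$ property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transversal families, proof of Theorem~\ref{thm:trans}}\label{sec:trans}

We now regard $\SSP$, $\EO$ and $\mathscr B_N$ as sets of parameters. By \eqref{eq:M}, the dichotomy \eqref{eq:dichotomy} holds outside $\EO\cup\bigcup_N\mathscr B_N$, so the theorem follows from the two propositions below.

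For all $\lambda$ and $\kk$, the point $\Pi_\lambda(\kk)$ is within $\rho^n\diam X$ of $\Pi_\lambda((\kk|n)1^\infty)$. Hence $\lambda\mapsto\Pi_\lambda$ is continuous in the supremum norm, and $\SSP$ and $\{M\ge N\}$ are open in $B$.

\begin{prop}\label{prop:category}
The set $\EO$ is null and of first category, and each $\mathscr B_N$ is nowhere dense.
\end{prop}

\begin{proof}
If $i_1\ne j_1$, then by \eqref{eq:trans} the zeros of $f_{\ii,\jj}$ in $\operatorname{int}B$ form a $\mathcal C^1$ hypersurface. So its zero set in $B$ is closed and null, hence nowhere dense. By \eqref{eq:EO}, after cancelling common prefixes, countably many such sets cover $\EO$. For the same reason the open set
\[
B^\circ:=\{\lambda\in\operatorname{int}B:\ f_{1^\infty,2^\infty}(\lambda)\ne0\}
\]
is dense and of full measure. At each $\lambda\in B^\circ\setminus\SSP$, some $f_{\ii,\jj}$ with $i_1\ne j_1$ vanishes, and it changes sign in the direction of its gradient. Lemma~\ref{lem:cross} gives parameters with $M=\infty$ arbitrarily close to $\lambda$. Thus the closed set $\mathscr B_N$ has no interior.
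\end{proof}

\begin{prop}
If $S_i^\lambda(x)=a_i(\lambda)x+b_i(\lambda)$ for all $i$ and $\lambda$, then each $\mathscr B_N$ is null.
\end{prop}

\begin{proof}
Otherwise, for some $N\ge1$ the Borel set $A:=\{\lambda\in B^\circ\setminus\SSP:M(\cS^\lambda)=N\}$ has a Lebesgue density point $\lambda_0\in A$. Fix $\ii,\jj$ with $i_1\ne j_1$ and $f_{\ii,\jj}(\lambda_0)=0$. By Lemma~\ref{lem:open}, there are $\kk$, $r$ and a closed ball $D\subset B^\circ$ centred at $\lambda_0$ such that $\#W_{\cS^\lambda}(\Pi_\lambda(\kk),r)\ge N$ for $\lambda\in D$. The functions
\[
a_i=f_{i1^\infty,i2^\infty}/f_{1^\infty,2^\infty},\qquad b_i=\Pi_\lambda(i1^\infty)-a_i\Pi_\lambda(1^\infty)
\]
are $\mathcal C^1$ on $B^\circ$. By \eqref{eq:cont}, there is therefore an $L>0$ such that all the functions $f_{\ii',\jj'}$ and $\log|a_i|$ are $L$-Lipschitz on $D$. Put
\[
g_n:=f_{(\ii|n)\kk,\,\jj},\qquad c_n:=|a_{i_1}\cdots a_{i_n}|,\qquad\delta_n:=c_n(\lambda_0)\le\rho^n.
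\]

We claim that
\begin{equation}\label{eq:extra}
\lambda\in D\ \text{ and }\ |g_n(\lambda)|<rc_n(\lambda)\quad\Longrightarrow\quad\lambda\notin A.
\end{equation}
Indeed, $S^\lambda_{\ii|n}$ is a similarity of ratio $c_n(\lambda)$. So $w\mapsto(\ii|n)w$ maps $W_{\cS^\lambda}(\Pi_\lambda(\kk),r)$ injectively into $W_{\cS^\lambda}(\Pi_\lambda((\ii|n)\kk),rc_n(\lambda))$. As $|g_n(\lambda)|<rc_n(\lambda)$, the latter set also contains a prefix of $\jj$. This is an additional word, because $j_1\ne i_1$. Hence $M(\cS^\lambda)\ge N+1$.

Next we find a zero of $g_n$ near $\lambda_0$, by the usual penalisation argument. Let $\lambda_n$ minimise $|g_n(\lambda)|+\zeta\|\lambda-\lambda_0\|$ over $B$. Then
\[
|g_n(\lambda_n)|+\zeta\|\lambda_n-\lambda_0\|\le|g_n(\lambda_0)|=|f_{(\ii|n)\kk,\,\ii}(\lambda_0)|\le\delta_n\diam X.
\]
For large $n$, the point $\lambda_n$ is thus interior to $B$, and $\|\nabla g_n(\lambda_n)\|>\zeta$ by \eqref{eq:trans}. It follows that $g_n(\lambda_n)=0$, since otherwise a small step against the gradient of $|g_n|$ would lower the minimum.

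The ball $D_n$ with centre $\lambda_n$ and radius $r\delta_n/(2L)$ lies within distance $O(\delta_n)$ of $\lambda_0$. For large $n$ it is contained in $D$, and on it
\[
|g_n|\le r\delta_n/2,\qquad|\log(c_n/\delta_n)|=O(n\delta_n)\longrightarrow0.
\]
By \eqref{eq:extra}, $D_n$ is eventually disjoint from $A$. This is impossible, as $\lambda_0$ is a density point of~$A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
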